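\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{Robust implementation in approximate payoff-monotone equilibrium without dominant strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Velez and Brown show that some dominant-strategy mechanism fully implements a social choice function in approximate payoff-monotone equilibrium (APME) for all common priors if and only if the function is strategy-proof and non-bossy. They leave open whether other mechanisms can do more. We show that the answer depends on the number of agents. With two agents, their characterization holds for all finite mechanisms, because every two-agent game has an APME in which all best replies are played. With three or more agents it fails. If types have distinct preferences and the designer can use arbitrarily small transfers, which are never paid in equilibrium, strategy-proofness alone is necessary and sufficient. Parallel characterizations hold for interior priors. In particular, with such transfers the second-price auction is implementable for all common priors if and only if there are at least three bidders.
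\end{abstract}

\section{Introduction}\label{Sec:intro}

A designer who does not know what agents believe needs a mechanism whose equilibria are satisfactory under every prior. With private values, this confines her to strategy-proof social choice functions (SCFs) \citep{BM05}. If she insists on every Bayesian Nash equilibrium (BNE), she is further confined to the securely implementable ones, which exclude most familiar rules \citep{SSY07,Adachi14}. \citet{VB19} propose to count only the approximate payoff-monotone equilibria (APME). These are the BNE that can be approached by behavior in which better messages are more frequent. They prove that the direct mechanism of an SCF performs in every APME under every common prior exactly when the SCF is strategy-proof and non-bossy, and that no other dominant-strategy mechanism does better. Two prominent rules are bossy and thus excluded: the second-price auction and student-proposing deferred acceptance.

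Is this exclusion due to the rules or to the restriction on mechanisms? The necessity proof of Velez and Brown has all types but one play dominant messages, so it does not apply to a mechanism without them. They pose the general case as an open problem, reporting neither a mechanism that implements a bossy SCF for all common priors nor an impossibility proof \citep[Sec.~4.2]{VB19}. We provide the impossibility proof for two agents and the mechanism for three or more.

The impossibility comes from a fact about games. Theorem~\ref{Thm:qs} shows that every finite two-agent Bayesian game has an APME that is \emph{quasi-strict}: each type plays all of its best replies. This strengthens the theorem of \citet{Norde99} that bimatrix games have quasi-strict equilibria. In such an equilibrium, a type that loses nothing by imitating another type does imitate it with positive probability. Theorem~\ref{Thm:nec} concludes that whenever the state-by-state necessary condition of Velez and Brown fails at a prior, there are priors arbitrarily close to it at which every finite mechanism fails.

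The mechanism, in Theorem~\ref{Thm:suff}, asks each agent to report twice. Telling a lie twice is weakly dominated by telling it once and then telling the truth. Payoff-monotone agents may well use dominated messages, but never more often than the messages that dominate them. So at least half of all lies show up as a disagreement between the two reports. Such a disagreement gives two other agents a reason to start an audit, in which truth is strictly optimal. Absent disagreements, every audit is refused by one of its participants. In equilibrium there are no lies, no audits, and no transfers.

Table~\ref{Tab} collects the resulting characterizations. They have two implications. First, with two agents direct revelation is without loss of generality, whether or not transfers are available. Second, with three or more agents the necessity of non-bossiness is fragile. Our mechanism differs from the direct one by an arbitrarily small lottery and arbitrarily small transfers, yet it obtains the SCF exactly.

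\begin{table}[t]\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}\hline
Mechanisms & All common priors & All interior priors\\\hline
Dominant-strategy (Velez and Brown) & non-bossiness & weak non-bossiness\\
All finite, $n=2$ & non-bossiness & weak non-bossiness\\
All finite, $n\geq3$, small transfers & nothing$^{a}$ & measurability$^{b}$\\\hline
\end{tabular}
\caption{What full implementation in APME requires beyond strategy-proofness. Each entry is necessary and sufficient. $^{a}$When types have distinct preferences. $^{b}$Types with the same preferences are treated alike, which is vacuous when preferences are distinct.}\label{Tab}
\end{table}

Sec.~\ref{Sec:model} gives the definitions and Sec.~\ref{Sec:results} the results. Sec.~\ref{Sec:disc} shows that the transfers cannot be dropped in general and discusses related work. The theorems are proved in the appendix.

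\section{Model}\label{Sec:model}

We work in the model of \citet{VB19}. The agents are $N=\{1,\dots,n\}$ and $Z$ is a finite set of alternatives. Agent~$i$ has a finite set of types $\Theta_i$, and $\Theta:=\prod_i\Theta_i$. Type~$\theta_i$ evaluates a lottery $y\in\Delta(Z)$ by the expectation $\pi_i(y|\theta_i)$ of a payoff index $\pi_i(\cdot|\theta_i)\in\R^Z$. Types are drawn from a common prior $p\in\Delta(\Theta)$, which is \emph{interior} if it has full support. If $p(\theta_i)>0$, then $p|_{\theta_i}\in\Delta(\Theta_{-i})$ denotes the belief of~$\theta_i$.

A \emph{mechanism} $(M,\varphi)$ consists of finite message sets~$M_i$ and a function $\varphi:M\to\Delta(Z)$. In the game $(M,\varphi,p)$, a strategy~$\sigma_i$ gives each type a distribution $\sigma_i(\cdot|\theta_i)\in\Delta(M_i)$, and agents randomize independently given their types. Let $U_i(m_i,\sigma_{-i}|\theta_i)$ be the interim expected payoff of message~$m_i$. A profile~$\sigma$ is a BNE if each type with positive probability uses only messages that maximize this payoff. It is \emph{quasi-strict} if, in addition, each such type uses all of them.

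\begin{definition}[\citealp{VB18,VB19}]
A profile~$\sigma$ is \emph{payoff-monotone} if, for each type~$\theta_i$ with positive probability and all $m_i,m_i'\in M_i$,
\[\sigma_i(m_i|\theta_i)\geq\sigma_i(m_i'|\theta_i)\iff U_i(m_i,\sigma_{-i}|\theta_i)\geq U_i(m_i',\sigma_{-i}|\theta_i).\]
An \emph{APME} is a BNE that is a limit of payoff-monotone profiles.
\end{definition}

Every game has an APME (see Lemma~\ref{Lem:barrier} in the appendix). Message~$m_i$ \emph{weakly dominates}~$m_i'$ for~$\theta_i$ if it gives~$\theta_i$ at least as much against every $m_{-i}\in M_{-i}$. We say that~$\sigma$ \emph{respects dominance} if $\sigma_i(m_i|\theta_i)\geq\sigma_i(m_i'|\theta_i)$ whenever this is so and $p(\theta_i)>0$. Payoff-monotone profiles respect dominance, and so do their limits. Hence each APME of each mechanism respects dominance \citep[cf.][Lemma~2]{VB19}. In a \emph{dominant-strategy mechanism}, each type has a message that weakly dominates all others.

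An SCF is a function $g:\Theta\to\Delta(Z)$. A profile~$\sigma$ \emph{induces~$g$ for~$p$} if $\varphi(m)=g(\theta)$ for each pair $(\theta,m)$ that has positive probability under~$p$ and~$\sigma$. A mechanism \emph{fully implements~$g$ in APME for~$p$} if each APME of $(M,\varphi,p)$ induces~$g$ for~$p$.

The SCF is \emph{strategy-proof} if $\pi_i(g(\theta)|\theta_i)\geq\pi_i(g(\tau_i,\theta_{-i})|\theta_i)$ for all $i$, $\theta$, and~$\tau_i$. Call a report~$\tau_i$ \emph{costless for~$\theta_i$ against~$\eta_{-i}$} if $\pi_i(g(\tau_i,\eta_{-i})|\theta_i)=\pi_i(g(\theta_i,\eta_{-i})|\theta_i)$. The SCF is
\begin{enumerate}
\item \emph{non-bossy} if $g(\tau_i,\theta_{-i})=g(\theta)$ whenever~$\tau_i$ is costless for~$\theta_i$ against~$\theta_{-i}$;
\item \emph{weakly non-bossy} if $g(\tau_i,\theta_{-i})=g(\theta)$ whenever~$\tau_i$ is costless for~$\theta_i$ against every $\eta_{-i}\in\Theta_{-i}$.
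\end{enumerate}

A \emph{mechanism with transfers} selects at each~$m$ a lottery $y(m)\in\Delta(Z)$ and a vector $t(m)\in\R^N$, and type~$\theta_i$ obtains $\pi_i(y(m)|\theta_i)+t_i(m)$. To induce~$g$, the outcome at~$\theta$ must now be $(g(\theta),0)$. Only finitely many transfer vectors are used, so this is a special case of the model above, with a larger finite set of alternatives. The enlargement does not affect whether~$g$ is strategy-proof, non-bossy, or weakly non-bossy.

\begin{definition}
An SCF is \emph{implementable with small transfers} for a set of priors if, for each $\varepsilon>0$, there is a single mechanism with transfers in $[-\varepsilon,\varepsilon]^N$ that fully implements it in APME for every prior in the set.
\end{definition}

Finally, let $v(\theta_i)\in\R^Z$ be the index $\pi_i(\cdot|\theta_i)$ minus its average over~$Z$. We call $v(\theta_i)$ the \emph{preference} of~$\theta_i$, since it determines and is determined by the type's ranking of lotteries with transfers. We say that \emph{preferences are distinct} if~$v$ is one-to-one on each~$\Theta_i$. An SCF is \emph{measurable} if $g(\theta)$ depends only on $(v(\theta_i))_{i\in N}$. When preferences are distinct, every SCF is measurable.

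\section{Results}\label{Sec:results}

\subsection{The dominant-strategy benchmark}

Our starting point is the following result.

\begin{proposition}[{\citealp[Lemma~1, Corollaries~1 and~2, and Theorem~4]{VB19}}]\label{Prop:VB}
Let~$g$ be an SCF.
\begin{enumerate}
\item If some mechanism fully implements~$g$ in APME for all interior priors, then~$g$ is strategy-proof.
\item The direct mechanism $(\Theta,g)$ fully implements~$g$ in APME for all common priors if and only if some dominant-strategy mechanism does, and if and only if~$g$ is strategy-proof and non-bossy.
\item Statement~2 holds with interior priors in place of common priors and weak non-bossiness in place of non-bossiness.
\end{enumerate}
\end{proposition}

Behind the necessity of non-bossiness lies a local condition. Let $\theta\in\supp(p)$. A report~$\tau_i$ is \emph{exposed} for~$\theta_i$ if $\pi_i(g(\tau_i,\eta_{-i})|\theta_i)<\pi_i(g(\theta_i,\eta_{-i})|\theta_i)$ for some $\eta_{-i}\in\supp(p|_{\theta_i})$. Type~$\theta_i$ is \emph{restrained at~$\theta_{-i}$ by~$p$} if each~$\tau_i$ with $g(\tau_i,\theta_{-i})\neq g(\theta)$ is exposed for it. Consider a strategy-proof~$g$ and a dominant-strategy mechanism with an APME that induces~$g$ for some interior prior. By Theorem~1 of \citet{VB19}, if some type at~$\theta$ is not restrained at the others' types, then some APME yields an outcome other than $g(\theta)$ at~$\theta$. We ask what remains of this condition when the mechanism is arbitrary.

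\subsection{Two agents: a necessary condition}

Suppose that a BNE induces~$g$ and that~$\theta_i$ loses nothing by copying the messages of~$\tau_i$. In a general mechanism, these messages may be bad for~$\theta_i$ against mistakes of the other agent. The designer might hope that this keeps~$\theta_i$ from using them in every APME. With two agents it does not.

\begin{theorem}\label{Thm:qs}
If $n=2$, each game $(M,\varphi,p)$ has a quasi-strict APME.
\end{theorem}

The proof starts from payoff-monotone profiles in which the frequency of a message is roughly inversely proportional to the loss it causes. Their limit need not be quasi-strict. We therefore take the limit only for agent~2. For agent~1 we stop short of the limit and round the strategy to one that satisfies the equilibrium conditions exactly. These conditions are linear when there are two agents. Consequently, the rounding error is too small to erase the frequency of a best reply of agent~1 or the loss from an unused message of agent~2.

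\begin{theorem}[Necessity]\label{Thm:nec}
Let $n=2$, $g$ be an SCF, $p$ a common prior, and $\theta\in\supp(p)$. Suppose that~$\theta_i$ is not restrained at~$\theta_{-i}$ by~$p$, and let~$\tau_i$ be a report that is not exposed for~$\theta_i$ and satisfies $g(\tau_i,\theta_{-i})\neq g(\theta)$. Let~$p'$ be the prior under which agent~$i$ has type~$\tau_i$ and the other agent's type is drawn from~$p|_{\theta_i}$. Then, for each $\lambda\in(0,1)$, no mechanism fully implements~$g$ in APME for the prior $(1-\lambda)p+\lambda p'$.
\end{theorem}

Nothing is assumed about the mechanism, which may even be tailored to the prior. The role of~$p'$ is to force the mechanism to serve type~$\tau_i$, so that~$\theta_i$ has someone to imitate.

\subsection{Three or more agents: a sufficient condition}\label{Sec:mech}

Games with three players may have no quasi-strict equilibrium \citep{vD91,BF08}. The next theorem shows that a designer can turn this to her advantage, under all priors at once.

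\begin{theorem}[Sufficiency]\label{Thm:suff}
Let $n\geq3$, $g$ be strategy-proof and measurable, and $\varepsilon>0$. There is a mechanism with transfers in $[-\varepsilon,\varepsilon]^N$ that has the following property. Let~$p$ be a common prior, and suppose that preferences are distinct or that~$p$ is interior. Then each BNE that respects dominance, and in particular each APME, induces~$g$ for~$p$.
\end{theorem}

We now describe the mechanism. Let $V_k:=v(\Theta_k)$. Since~$g$ is measurable, we regard it as a function on $\prod_kV_k$.

\paragraph{Messages.} Assign to each agent~$i$ two different agents $a(i),b(i)\neq i$. An \emph{audit} is a pair $q=(i,W)$ with $i\in N$ and $W\subseteq V_{a(i)}\times V_{b(i)}$. Its participants are the \emph{subject}~$i$, the \emph{auditor} $a=a(i)$, and the \emph{backer} $b=b(i)$. Let~$W_a$ be the projection of~$W$ on~$V_a$, and let~$Q$ be the finite set of all audits.

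A message of agent~$k$ consists of two reports $r_k,s_k\in V_k$ and a switch $x_k^q\in\{0,1\}$ for each audit~$q$ in which~$k$ participates. Let
\[I_k:=\one[r_k\neq s_k],\qquad X^q:=x_i^qx_a^qx_b^q.\]
Agent~$k$ is \emph{inconsistent} if $I_k=1$, and audit~$q$ \emph{runs} if $X^q=1$.

\paragraph{The test.} An audit that runs applies a quadratic scoring rule to all reports. Let~$u$ be the uniform lottery on~$Z$, and define
\[\ell:=u+\alpha\sum_{k\in N}(r_k+s_k),\qquad c_k:=\frac{\alpha}{2}\left(\|r_k\|^2+\|s_k\|^2\right),\]
with the Euclidean norm. The coordinates of each report sum to zero, so we can fix $\alpha>0$ small enough that~$\ell$ is always a lottery. Fix $D>0$ large enough that, for all agents, types, and reports,
\begin{equation}\label{Eq:G}
G_k:=\pi_k(\ell|\theta_k)-c_k-\pi_k(g(r)|\theta_k)+2D\in[D,3D].
\end{equation}

\paragraph{Bets.} Let $F:=3nD$. For an audit $q=(i,W)$, set
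\begin{align*}
\beta_i^q&:=F\,X^q\big(2I_a+2I_b-\one[(r_a,r_b)\notin W]\big),\\
\beta_a^q&:=F\,I_i\,x_a^q\,(2x_b^q-1),\\
\beta_b^q&:=2F\,x_b^q\,(I_i+I_a)-F\,X^q\,\one[r_a\in W_a],
\end{align*}
and $\beta_k^q:=0$ for all other agents. No agent's bet depends on its own reports.

\paragraph{Outcome.} Let $\rho:=\delta\sum_{q\in Q}X^q$. The lottery and the transfers are
\[y:=(1-\rho)\,g(r)+\rho\,\ell,\qquad t_k:=\rho\,(2D-c_k)+\delta\sum_{q\in Q}\beta_k^q,\]
where $\delta>0$ is small enough that $\delta|Q|<\min\{1,\varepsilon\}$ and $|t_k|\leq\varepsilon$ for all agents and messages.

\medskip

The mechanism does not fine an agent for being inconsistent, since liars would then simply repeat their lies. Instead, the subject's inconsistency rewards the backer for switching on and the auditor for matching the backer. This pushes toward an audit, and an agent who expects an audit with any positive probability strictly prefers to report the truth twice.

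The difficulty is that someone must lose from each audit, or audits would run in equilibrium. The loser can then be scared away from switching on by types who have nothing at stake and switch on at no cost. The set~$W$ solves this problem. Consider the audit in which~$W$ lists exactly the pairs of preferences that an inconsistent subject can meet. The backer is fined only against auditors in~$W_a$, whose switches are disciplined by their bets. The subject is fined only against pairs outside~$W$, which an inconsistent subject does not meet. Lies by the auditor or the backer could trigger these fines anyway, but the terms in~$I_a$ and~$I_b$ compensate for that risk. Once all reports are truthful, each audit fines the subject or the backer by more than the two gain together. Under a common prior they cannot both agree to it.

\begin{remark}
The mechanism can be made never to run a deficit. Whenever an audit runs, at least one of its two fines applies, and $F>2nD$. Hence $\sum_kt_k\leq4F\delta|Q|\sum_kI_k$. This amount is covered by charging each agent $2F\delta|Q|$ for each \emph{other} inconsistent agent, with a smaller~$\delta$ if needed. The charge does not depend on the payer's message, so it leaves BNE, dominance, and payoff monotonicity unchanged. It is zero in equilibrium.
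\end{remark}

\subsection{Robust implementation for all common priors}

\begin{corollary}\label{Cor:all}
Let~$g$ be an SCF.
\begin{enumerate}
\item Let $n=2$. Some mechanism, with or without transfers, fully implements~$g$ in APME for all common priors if and only if~$g$ is strategy-proof and non-bossy. In that case the direct mechanism does.
\item Let $n\geq3$ and let preferences be distinct. Then~$g$ is implementable with small transfers for all common priors if and only if it is strategy-proof.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{Prop:VB} gives the necessity of strategy-proofness and the sufficiency in statement~1. Theorem~\ref{Thm:suff} gives the sufficiency in statement~2. Let $n=2$, and suppose that~$\tau_i$ is costless for~$\theta_i$ against~$\theta_{-i}$ and that $g(\tau_i,\theta_{-i})\neq g(\theta)$. Under the prior concentrated on~$\theta$, report~$\tau_i$ is not exposed for~$\theta_i$. Theorem~\ref{Thm:nec} then gives a prior for which every mechanism fails.
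\end{proof}

\subsection{Robust implementation for all interior priors}

For interior priors we need no assumption on preferences.

\begin{corollary}\label{Cor:int}
Let~$g$ be an SCF.
\begin{enumerate}
\item Let $n=2$. Some mechanism, with or without transfers, fully implements~$g$ in APME for all interior priors if and only if~$g$ is strategy-proof and weakly non-bossy. In that case the direct mechanism does.
\item Let $n\geq3$. Then~$g$ is implementable with small transfers for all interior priors if and only if it is strategy-proof and measurable.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency and the necessity of strategy-proofness follow from Proposition~\ref{Prop:VB} and Theorem~\ref{Thm:suff}. If weak non-bossiness fails, some type has an outcome-changing report that is not exposed under any prior. For $n=2$, apply Theorem~\ref{Thm:nec} to an interior~$p$; the resulting priors are also interior.

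It remains to show that measurability is necessary. Let $v(\theta_i)=v(\tau_i)$ and let the prior be uniform. The interim payoffs of the two types differ by a constant, so by Lemma~\ref{Lem:barrier} they play alike in some APME. Since this APME induces~$g$, we have $g(\theta_i,\cdot)=g(\tau_i,\cdot)$.
\end{proof}

\subsection{The second-price auction}

Let $n\geq2$ bidders have quasi-linear preferences and values in $\{1,\dots,K\}$, with $K\geq2$. The second-price auction awards the object to a bidder with the highest value, chosen uniformly in case of a tie, at the highest value among the other bidders.

\begin{corollary}
The second-price auction is implementable with small transfers for all common priors if and only if $n\geq3$.
\end{corollary}

\begin{proof}
The SCF is strategy-proof and preferences are distinct. It is bossy: when all values equal~$K$, a bidder obtains zero whether it reports~$K$ or~$1$, and the outcomes differ. Apply Corollary~\ref{Cor:all}.
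\end{proof}

With two bidders, Theorem~\ref{Thm:nec} says more: every mechanism fails under every prior with support $\{(K,K),(1,K)\}$, however large its transfers. With three bidders, the auction is a bossy SCF that some mechanism implements for all common priors and no dominant-strategy mechanism does. This is the example that Velez and Brown ask for. Corollary~\ref{Cor:all} applies equally to deferred acceptance with at least three students, provided that small transfers are available out of equilibrium.

\section{Discussion and concluding remarks}\label{Sec:disc}

\subsection{The role of transfers}

Without transfers, Theorem~\ref{Thm:suff} fails for every number of agents.

\begin{example}\label{Ex}
Let $Z=\{z_1,z_2,z_3\}$. Agent~1 has types~$\theta_1$ and~$\tau_1$, with indices $(1,1,0)$ and $(0,1,0)$. Each other agent has a single type, with index $(1,1,0)$. Let~$g$ select~$z_1$ at~$\theta_1$ and~$z_2$ at~$\tau_1$. Preferences are distinct and~$g$ is strategy-proof.

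Suppose that a mechanism without transfers fully implements~$g$ in APME for all common priors. Then $\varphi(m)=z_2$ for some~$m$. Let the prior be concentrated on~$\theta_1$, so that all agents have the same payoff function. Take a maximal product set $A=\prod_kA_k$ that contains~$m$ and on which this payoff equals~$1$, and let each agent~$k$ randomize uniformly on~$A_k$. By maximality, the set of best replies of agent~$k$ is exactly~$A_k$. So this is a Nash equilibrium in which one message is more frequent than another only if it is strictly better. Every such equilibrium is a limit of payoff-monotone profiles \citep[Theorem~1]{VB18}. It is therefore an APME, and it yields~$z_2$ with positive probability, a contradiction.
\end{example}

\subsection{Other implementation approaches}

The imitation argument in Theorem~\ref{Thm:nec} goes back to \citet{Repullo85} and is used by \citet{SSY07} and, recently, \citet{BPV26}. It produces an undesirable BNE, but does not say whether that BNE survives a refinement. Theorem~\ref{Thm:qs} supplies this step for APME. The existence of quasi-strict equilibria in bimatrix games is due to \citet{Norde99}; \citet{FKR18} and \citet{HN26} give other proofs. What we add is that the equilibrium can be taken in the closure of payoff-monotone behavior. Our proof uses the logarithmic perturbation of \citet{Harsanyi73} and the error bound of \citet{Hoffman52}. Projecting a point near the end of such a path onto a face is a standard step in linear programming \citep{Ye92}.

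Permissive results are well known for solutions that discard weakly dominated strategies \citep{PS89,JPS94,Sjostrom94}. We borrow from \citet{AM92,AM94} the use of several reports, a small-probability lottery that elicits preferences, and small transfers. The exact implementation results in this literature delete weakly dominated messages at the outset. An APME may use such messages, so our mechanism has to detect them and remove them through equilibrium incentives. The last step of the proof is a no-trade argument in the spirit of \citet{MS82}.

Running a strictly strategy-proof test with a fixed small probability also removes undesirable equilibria, but obtains the SCF only approximately \citep[see][]{ES20}. Here the test runs with probability zero. Finally, \citet{Tumennasan13} studies implementation in limits of logit equilibria. His analysis assumes complete information, whereas one mechanism serves all priors here.

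\subsection{Conclusion}

With two agents, non-bossiness is a true constraint on robust implementation in APME. With three or more agents, distinct preferences, and small transfers, it is the price of insisting on dominant strategies. Our mechanism marks the limit of what is possible and is not a practical proposal, since the number of audits is exponential in the number of types.

We leave two questions open, both for $n\geq3$. First, we have no characterization without transfers, where Example~\ref{Ex} shows that strategy-proofness is not enough. Second, for non-interior priors our proof needs a type's preference to identify its beliefs. We do not know whether Theorem~\ref{Thm:suff} extends to all priors when several types share a preference.

\appendix
\section{Proofs}

Types with probability zero affect no interim payoff and are not restricted by any of our equilibrium notions, so we omit them from strategies. A \emph{coordinate} of agent~$i$ is a pair $c=(\theta_i,m_i)$ with $p(\theta_i)>0$. We write $\sigma_c:=\sigma_i(m_i|\theta_i)$ and $U_c(\sigma_{-i}):=U_i(m_i,\sigma_{-i}|\theta_i)$. The \emph{regret} of~$c$ is
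\[R_c(\sigma_{-i}):=\max_{m_i'\in M_i}U_i(m_i',\sigma_{-i}|\theta_i)-U_c(\sigma_{-i}).\]
Thus~$\sigma$ is a BNE if and only if $\sigma_cR_c(\sigma_{-i})=0$ for each coordinate of each agent. It is a quasi-strict BNE if and only if exactly one of the two factors is zero for each coordinate.

The first lemma holds for any~$n$ and records standard properties of the logarithmic perturbation.

\begin{lemma}\label{Lem:barrier}
For each game $(M,\varphi,p)$ and each $\mu>0$ there is a payoff-monotone profile~$\sigma^\mu$, with all coordinates positive, such that for each agent~$i$ and each of its coordinates~$c$,
\begin{equation}\label{Eq:barrier}
\frac{\mu}{\sigma_c^\mu}-\mu|M_i|\leq R_c(\sigma^\mu_{-i})\leq\frac{\mu}{\sigma_c^\mu}.
\end{equation}
Two types of an agent whose interim payoffs differ by a constant play alike in~$\sigma^\mu$. Each accumulation point of~$\sigma^\mu$ as $\mu\to0$ is an APME.
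\end{lemma}

\begin{proof}
For $U\in\R^{M_i}$, let $\omega(U)$ be the unique number above $\max_mU_m$ such that $\sum_m\mu/(\omega(U)-U_m)=1$. The function~$\omega$ is monotone, and adding a constant to all coordinates of~$U$ adds the same constant to $\omega(U)$. Hence it is continuous. Let a type with interim payoff vector~$U$ respond with the distribution $(\mu/(\omega(U)-U_m))_{m\in M_i}$. By Brouwer's theorem, these responses have a fixed point~$\sigma^\mu$.

The response ranks messages as~$U$ does and is unchanged by adding a constant to~$U$. A best message has frequency at least $1/|M_i|$, so $0<\omega(U)-\max_mU_m\leq\mu|M_i|$. Since $\omega(U)-U_c=\mu/\sigma_c^\mu$, this gives \eqref{Eq:barrier}. In particular $\sigma^\mu_cR_c(\sigma^\mu_{-i})\leq\mu$, so each accumulation point is a BNE, and thus an APME.
\end{proof}

We also use the theorem of \citet{Hoffman52}: if a finite system of linear inequalities has a non-empty solution set~$P$, then there is a constant~$H$ such that the distance from any point to~$P$ is at most~$H$ times the largest amount by which the point violates an inequality of the system.

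\begin{proof}[Proof of Theorem~\ref{Thm:qs}]
In this proof, $x$ and~$y$ denote strategies of agents~1 and~2, and~$c$ and~$d$ their respective coordinates. Since $n=2$, the functions $U_c(y)$ and $U_d(x)$ are linear.

Let $(x^\mu,y^\mu)$ be as in Lemma~\ref{Lem:barrier}. Restrict~$\mu$ to a sequence tending to zero along which $(x^\mu,y^\mu)$ converges to a BNE $(x^*,y^*)$ and each type's ranking of its messages is constant. This ranking is the same for frequencies as for payoffs. Denote it by~$\succsim$; it compares only coordinates of the same type.

\medskip\noindent\emph{Step 1: Rounding.} Let~$P$ be the set of strategies~$x$ of agent~1 such that:
\begin{enumerate}
\item[(a)] $x_c\geq x_{c'}$ whenever $c\succsim c'$;
\item[(b)] $U_d(x)\geq U_{d'}(x)$ whenever $d\succsim d'$;
\item[(c)] $x_c=0$ whenever $R_c(y^*)>0$;
\item[(d)] $U_d(x)\geq U_{d'}(x)$ whenever $y_d^*>0$ and~$d'$ belongs to the same type as~$d$.
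\end{enumerate}
This is a finite linear system that does not depend on~$\mu$. It is satisfied by~$x^*$: (a) and~(b) hold by continuity, and~(c) and~(d) because $(x^*,y^*)$ is a BNE.

The point~$x^\mu$ is a strategy and satisfies~(a) and~(b). By \eqref{Eq:barrier}, it violates a constraint in~(c) by at most $\mu/R_c(y^\mu)$ and one in~(d) by at most $R_d(x^\mu)\leq\mu/y_d^\mu$. Both denominators have positive limits. By Hoffman's theorem, and since regrets are Lipschitz, there are a constant~$C$ and points $\hat x^\mu\in P$ such that, for all small~$\mu$ and all~$c$ and~$d$,
\begin{equation}\label{Eq:round}
|\hat x^\mu_c-x^\mu_c|\leq C\mu,\qquad|R_d(\hat x^\mu)-R_d(x^\mu)|\leq C\mu.
\end{equation}

\noindent\emph{Step 2: Quasi-strictness.} By \eqref{Eq:barrier},
\begin{align*}
\frac{x_c^\mu}{\mu}&\geq\frac{1}{R_c(y^\mu)+\mu|M_1|}\to\infty&&\text{if }R_c(y^*)=0,\\
\frac{R_d(x^\mu)}{\mu}&\geq\frac{1}{y_d^\mu}-|M_2|\to\infty&&\text{if }y_d^*=0.
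\end{align*}
Fix~$\mu$ in the sequence so small that \eqref{Eq:round} holds and all these ratios exceed~$C$, and let $\hat x:=\hat x^\mu$. Then $\hat x_c>0$ if $R_c(y^*)=0$, and $R_d(\hat x)>0$ if $y_d^*=0$. By~(c) and~(d), $\hat x_c=0$ if $R_c(y^*)>0$, and $R_d(\hat x)=0$ if $y^*_d>0$. So $(\hat x,y^*)$ is a quasi-strict BNE.

\medskip\noindent\emph{Step 3: Approximation.} For $\lambda\in(0,1)$, consider the profile $(1-\lambda)(\hat x,y^*)+\lambda(x^\mu,y^\mu)$. The four vectors $\hat x$, $(U_d(\hat x))_d$, $y^*$, and $(U_c(y^*))_c$ are weakly increasing in~$\succsim$, and thus constant on its indifference classes. For the first two this is~(a) and~(b), and for the last two it follows by continuity. The corresponding four vectors at $(x^\mu,y^\mu)$ represent~$\succsim$ exactly. By linearity, the frequencies and the payoffs at the mixture also represent~$\succsim$ exactly. So the mixture is payoff-monotone. Letting $\lambda\to0$ shows that $(\hat x,y^*)$ is an APME.
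\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:nec}]
Let $\bar p:=(1-\lambda)p+\lambda p'$. Since $\tau_i\neq\theta_i$, we have $\bar p|_{\theta_i}=p|_{\theta_i}$. For each $\eta_{-i}\in\supp(p|_{\theta_i})$, both $(\theta_i,\eta_{-i})$ and $(\tau_i,\eta_{-i})$ are in $\supp(\bar p)$.

Given a mechanism, let~$\sigma$ be a quasi-strict APME for~$\bar p$, which exists by Theorem~\ref{Thm:qs}. Suppose that~$\sigma$ induces~$g$ for~$\bar p$. Let~$m_i$ be a message played by~$\theta_i$ and~$m_i'$ one played by~$\tau_i$. Against each message played by a type $\eta_{-i}\in\supp(p|_{\theta_i})$, they yield $g(\theta_i,\eta_{-i})$ and $g(\tau_i,\eta_{-i})$, respectively. Since~$\tau_i$ is not exposed, $U_i(m_i',\sigma_{-i}|\theta_i)\geq U_i(m_i,\sigma_{-i}|\theta_i)$. So~$m_i'$ is a best reply for~$\theta_i$, and by quasi-strictness~$\theta_i$ plays it. The outcome at~$\theta$ is then $g(\tau_i,\theta_{-i})\neq g(\theta)$ with positive probability, a contradiction.
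\end{proof}

For the rest of the appendix, fix the mechanism of Sec.~\ref{Sec:mech}, a prior~$p$, and a BNE~$\sigma$ that respects dominance. Probabilities and expectations refer to the joint distribution of $(\theta,m)$, and ``a.s.'' means with probability one. Let $v_k:=v(\theta_k)$ be the true preference of agent~$k$, and let $L_k:=\one[r_k\neq v_k]$.

\begin{lemma}\label{Lem:reports}\leavevmode
\begin{enumerate}
\item A.s., if some audit runs, then $r_k=s_k=v_k$ for each $k\in N$.
\item Let $k\in N$, and let $Y\geq0$ be a function of $(\theta,m)$ that does not depend on $(r_k,s_k)$. Then $\E[Y(2I_k-L_k)]\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of a report sum to zero, so its inner product with $\pi_k(\cdot|\theta_k)$ equals its inner product with~$v_k$. Neither~$\rho$ nor the bets of agent~$k$ depend on $(r_k,s_k)$. Completing squares, the payoff of type~$\theta_k$ is therefore
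\begin{equation}\label{Eq:reports}
(1-\rho)\,\pi_k(g(r)|\theta_k)-\frac{\alpha\rho}{2}\left(\|r_k-v_k\|^2+\|s_k-v_k\|^2\right)
\end{equation}
plus terms that do not depend on $(r_k,s_k)$.

Suppose that $(\theta,m)$ has positive probability, that some audit runs at~$m$, and that $(r_k,s_k)\neq(v_k,v_k)$. Let~$\theta_k$ replace both reports by~$v_k$ and keep its switches. By \eqref{Eq:reports} and strategy-proofness, this is weakly better against all messages of the others. It is strictly better against~$m_{-k}$, where $\rho>0$. Since~$\theta_k$ faces~$m_{-k}$ with positive probability, $m_k$ is not a best reply. This contradiction proves statement~1.

For statement~2, fix a type~$\theta_k$ with positive probability and a vector of switches~$x_k$. By \eqref{Eq:reports}, the message $(r_k,v_k,x_k)$ weakly dominates $(r_k,r_k,x_k)$. Since~$\sigma$ respects dominance,
\[\sum_{r_k\neq v_k}\sigma_k(r_k,r_k,x_k|\theta_k)\leq\sum_{r_k\neq v_k}\sigma_k(r_k,v_k,x_k|\theta_k)\leq\Pr[I_k=1,\,x_k\,|\,\theta_k].\]
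The left side is $\Pr[L_k=1,\,I_k=0,\,x_k\,|\,\theta_k]$. Hence
\[\Pr[L_k=1,\,x_k\,|\,\theta_k]\leq2\Pr[I_k=1,\,x_k\,|\,\theta_k].\]
Given~$\theta_k$, the message~$m_k$ is independent of $(\theta_{-k},m_{-k})$. Multiplying by $Y\Pr[\theta,m_{-k}]$ and summing over $\theta$, $m_{-k}$, and~$x_k$ gives statement~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:suff}]
By \eqref{Eq:G}, the payoff of type~$\theta_k$ equals
\[\pi_k(g(r)|\theta_k)+\delta\sum_{q\in Q}\left(X^qG_k+\beta_k^q\right).\]
A switch of audit~$q$ enters only the term of that audit. When an audit $q=(i,W)$ is fixed, we drop the superscript~$q$. The gain of participant~$k$ from moving its switch from~$0$ to~$1$, with everything else unchanged, is $\delta\gamma_k$, where
\begin{align*}
\gamma_i&=x_ax_b\Big(G_i+F\big(2I_a+2I_b-\one[(r_a,r_b)\notin W]\big)\Big),\\
\gamma_a&=x_ix_bG_a+FI_i(2x_b-1),\\
\gamma_b&=x_ix_a\big(G_b-F\,\one[r_a\in W_a]\big)+2F(I_i+I_a).
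\end{align*}
Each message that is played is a best reply. So for each participant~$k$ and each function $Y\geq0$ of $(\theta_k,m_k)$,
\begin{equation}\label{Eq:switch}
\E[Yx_k\gamma_k]\geq0\geq\E[Y(1-x_k)\gamma_k].
\end{equation}

We first show that no agent is inconsistent. Suppose that $\Pr[I_i=1]>0$ for some~$i$. Let $a=a(i)$ and $b=b(i)$, and fix the audit $(i,W)$ with
\[W:=\big\{w\in V_a\times V_b:\Pr[I_i=1,\,(v_a,v_b)=w]>0\big\}.\]
Then $I_i=1$ implies $(v_a,v_b)\in W$ a.s. Moreover:
\begin{itemize}
\item[$(*)$] Each pair of types $(\eta_a,\eta_b)$ with $(v(\eta_a),v(\eta_b))\in W$ occurs together with $I_i=1$ with positive probability. Consequently, so does each type~$\eta_a$ with $v(\eta_a)\in W_a$.
\end{itemize}
If preferences are distinct, $(*)$ is the definition of~$W$. If~$p$ is interior, it holds because each type of agent~$i$ meets every profile of the others' types.

\medskip\noindent\emph{Step 1: A.s., $x_ax_b=0$ whenever $(v_a,v_b)\in W$.} By Lemma~\ref{Lem:reports}(1), $I_ix_ix_ax_b=0$ a.s., so $I_i(1-x_i)\gamma_i=I_i\gamma_i$ a.s. When $I_i=1$ the true pair is in~$W$, so $\one[(r_a,r_b)\notin W]\leq L_a+L_b$. Using \eqref{Eq:switch} with $Y=I_i$, then \eqref{Eq:G}, and then Lemma~\ref{Lem:reports}(2) for agents~$a$ and~$b$,
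\begin{align*}
0\geq\E[I_i\gamma_i]&\geq D\,\E[I_ix_ax_b]+F\,\E\big[I_ix_ax_b(2I_a-L_a+2I_b-L_b)\big]\\
&\geq D\,\E[I_ix_ax_b].
\end{align*}
Thus $I_ix_ax_b=0$ a.s. Messages are independent given types, so for each pair $(\eta_a,\eta_b)$ with positive probability,
\[\Pr[I_i=1,\,\theta_a=\eta_a,\,\theta_b=\eta_b]\,\Pr[x_a=1|\eta_a]\,\Pr[x_b=1|\eta_b]=0.\]
If the preferences of the pair are in~$W$, the first factor is positive by~$(*)$. The claim follows.

\medskip\noindent\emph{Step 2: $X=0$ a.s.} When $X=1$, all reports are truthful by Lemma~\ref{Lem:reports}(1), and the reported pair is outside~$W$ by Step~1. By \eqref{Eq:switch},
\[0\leq\E[x_i\gamma_i]=\E[X(G_i-F)]\leq(3D-F)\,\E[X].\]
Since $F>3D$, we get $\E[X]=0$.

\medskip\noindent\emph{Step 3: A.s., $x_a=0$ whenever $v_a\in W_a$.} By Steps~1 and~2, $I_ix_ax_b=X=0$ a.s. So \eqref{Eq:switch} gives $0\leq\E[x_a\gamma_a]=-F\,\E[I_ix_a]$. Hence
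\[\Pr[I_i=1,\,\theta_a=\eta_a]\,\Pr[x_a=1|\eta_a]=0\]
for each~$\eta_a$ with positive probability. The claim follows from~$(*)$.

\medskip\noindent\emph{Step 4: A.s., $x_b=1$ whenever $I_i=1$.} By Step~3, $x_a\one[r_a\in W_a]\leq L_a$ a.s. Since $G_b>0$, this gives $\gamma_b\geq2FI_i+F(2I_a-L_a)$ a.s. By \eqref{Eq:switch} and Lemma~\ref{Lem:reports}(2) for agent~$a$,
\[0\geq\E[(1-x_b)\gamma_b]\geq2F\,\E[(1-x_b)I_i].\]

\noindent\emph{Step 5: All reports are truthful a.s.} By Steps~3 and~4, $I_i=1$ implies $x_a=0$ and $x_b=1$ a.s. Since $G_a>0$, \eqref{Eq:switch} gives
\[0\geq\E[(1-x_a)\gamma_a]\geq F\,\E[(1-x_a)I_i(2x_b-1)]=F\Pr[I_i=1]>0,\]
a contradiction. So $I_k=0$ a.s.\ for every agent~$k$. Lemma~\ref{Lem:reports}(2) with $Y=1$ then gives $L_k=0$ a.s.

\medskip\noindent\emph{Step 6: A.s., no audit runs.} Now let $(i,W)$ be any audit. For every pair of reports, $(r_a,r_b)\notin W$ or $r_a\in W_a$. Adding the inequalities \eqref{Eq:switch} of the subject and the backer, and using Step~5,
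\[0\leq\E[x_i\gamma_i+x_b\gamma_b]\leq\E[X(G_i+G_b-F)]\leq(6D-F)\,\E[X].\]
Since $F\geq9D$, we get $\E[X]=0$.

\medskip

By Steps~5 and~6, a.s.\ the reports are truthful, $\rho=0$, and all bets are zero. The outcome is therefore $(g(\theta),0)$.
\end{proof}

\end{document}
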